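\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\Pr{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\qed{\hfill\vrule height5pt width5pt depth0pt\medskip}
\newcommand{\proof}{\noindent {\bf Proof:\ }}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{How fast the Skorohod reflection map on the nonnegative orthant forgets its initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kella and Ramasubramanian showed that a stable reflected process on the orthant eventually forgets where it started. We determine how long this takes. For reflected Brownian motion, let $T_*$ be the largest ratio, over the stations, of mean stationary workload to spare capacity. Once the initial workload has had time to drain, its influence on every station is at most $Ce^{-ct/T_*}$ times the mean workload of that station. Here $C$ and $c$ are absolute constants, independent of the dimension, routing matrix, drift and covariance. Conversely, every network needs time $T_*$ to forget an initial state equal to three times its stationary mean. The upper bound follows from a theorem for light-tailed L\'evy inputs. As a consequence, the relaxation time of $n$-dimensional reflected Brownian motion under the conditions of Blanchet and Chen is $O(\log n)$, which is sharp, and each coordinate converges at an exponential rate free of $n$. For the Atlas model started at the origin we show that the relaxation and total variation mixing times are of exact order $n^2\log n$. The earlier bounds on these two relaxation times were $O(\log^2n)$ and $O(n^6\log^2n)$. We also show that a stable reflected L\'evy process need not be Harris recurrent.

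\bigskip\noindent {\bf AMS Subject Classification (MSC2020):} Primary 60K25, 90B15; Secondary 60G51, 60J60, 60E15.
\end{abstract}

\section{Introduction and background}

Let $P$ be a nonnegative $n\times n$ matrix whose spectral radius is below one, and put $Q=P^\top$ and $R=I-Q$, so that $R^{-1}=\sum_kQ^k$ is nonnegative. The reflection map of \cite{HR1981} assigns to a c\`adl\`ag function $X:[0,\infty)\to\R^n$ the unique pair $(W(X),L(X))$ with
\begin{equation}
W(X)=X+RL(X)
\end{equation}
such that
\begin{description}
\item{S1} $L(X)$ is nonnegative, nondecreasing and right continuous;
\item{S2} $W(X)\ge0$;
\item{S3} for each $i$, the measure $dL_i(X)$ is carried by $\{t: W_i(X)(t)=0\}$.
\end{description}
Inequalities and absolute values of vectors are taken coordinate-wise, $\1$ is the vector of ones and $e_j$ is the $j$th unit vector. We will use the following known facts; see \cite{KW1996} and Sections 1 and 2 of \cite{KR2012}.

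\begin{Theorem}\label{Th:KW}
Let $X,X'$ be c\`adl\`ag and $a\ge0$.
\begin{description}
\item{\rm(i)} $L(X)$ is the smallest function satisfying S1 for which $X+RL(X)\ge0$.
\item{\rm(ii)} If $X'-X$ is nonnegative and nondecreasing, then $W(X)\le W(X')$.
\item{\rm(iii)} $L(X)-L(a+X)=L(W(a+X)-a)$. Hence $R^{-1}(W(a+X)-W(X))$ is nonincreasing.
\item{\rm(iv)} $W(X)(s+\cdot)=W\big(W(X)(s)+X(s+\cdot)-X(s)\big)$ for $s\ge0$.
\end{description}
\end{Theorem}

Kella and Ramasubramanian \cite{KR2012} proved that $W(a+X)(t)-W(X)(t)\to0$ for all $a\ge0$ exactly when all coordinates of $L(X)$ diverge. They deduced that if $X$ is a L\'evy process and the vector of {\em spare capacities}
\[
b=-R^{-1}EX(1)
\]
is positive, then $W(a+X)$ approaches a unique stationary version $W^*$. Their theorem contains no time scale. To use the stationary law as a description of a network, or to sample from it, one has to know how long to wait and which features of the network determine the wait.

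In Section 2 we show that the answer is given by first moments. Call $Y=R^{-1}W$ the {\em workload}: $Y_j$ is the amount of work that the present contents of the whole network will bring to station $j$. Put
\begin{equation}\label{eq:T}
m=R^{-1}EW^*(0),\qquad T_*=\max_j\frac{m_j}{b_j},\qquad \tau(a)=\max_j\frac{(R^{-1}a)_j}{b_j}.
\end{equation}
Thus $\tau(a)$ is the time needed to drain $a$ without noise, and $T_*$ is the same time for the mean stationary state. When $X$ is a Brownian motion we prove that
\begin{equation}\label{eq:intro}
E\,|W(a+X)(t)-W^*(t)|\le C\exp\Big(-c\,\frac{t-2\tau(a)}{T_*}\Big)\,m,\qquad t\ge2\tau(a),
\end{equation}
with absolute constants $C$ and $c$. The same bound holds for workloads, and in that form $T_*$ is the correct time scale for every network (Theorem~\ref{Th:BM}). This is a special case of Theorem~\ref{Th:main}, which covers all L\'evy inputs with an exponential moment. Neither reversibility nor nondegeneracy is assumed, and no formula for the stationary law is needed.

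In Section 3 we pass to total variation. We also refine the argument for the Atlas model and find the exact order of its mixing time.

Let us compare this with earlier work. Geometric ergodicity of reflected Brownian motion, without explicit constants, is due to Budhiraja and Lee \cite{BL2007}. Dependence on the dimension has been studied through the {\em relaxation time} $t_{\rm rel}(a)$, the first time at which the law of $W(a+X)(t)$ is within $1/2$ of the stationary law in the Wasserstein distance with $\ell^1$ cost. Building on \cite{KR2012}, Blanchet and Chen \cite{BC2020} obtained a bound polynomial in $n$ under certain uniformity conditions. Banerjee and Budhiraja \cite{BB2020} improved it and gave a general bound. Their time scale is at least of order $k(P)(1+\alpha^2\log 2n)$, where $k(P)$ is the first $k$ with $P^k\1\le\frac12\1$ and $\alpha$ is the parameter in Proposition~\ref{Pr:explicit}. We show there that $T_*\le\alpha^2/2$. Banerjee and Brown \cite{BB2023} obtained subexponential rates free of $n$ for finitely many coordinates. The table lists the best earlier bounds that we know of.

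\begin{center}\small
\begin{tabular}{lll}
\hline
 & earlier & here\\ \hline
Blanchet--Chen class, $t_{\rm rel}(0)$ & $O(\log^2n)$ \cite{BB2020} & $O(\log n)$, sharp\\
same class, one coordinate & $e^{-ct/\log t}$, banded $P$ \cite{BB2023} & $e^{-ct}$, all $P$\\
Atlas model, $t_{\rm rel}(0)$ & $O(n^6\log^2n)$ \cite{BB2020} & order $n^2\log n$\\ \hline
\end{tabular}
\end{center}

These earlier bounds gain a contraction each time that all stations, or all stations in a prescribed set, have emptied. We use instead the convexity of the workload as a function of the input. It bounds the sensitivity to the initial state by the workload of a slower network. We then need to control the slower network only along one trajectory of a Markov chain.

Several ingredients are borrowed. Derivatives of the reflection map are studied in \cite{MR2010}. They are applied to convergence rates in \cite{BCGS2021} and are read as a random walk in a random environment in \cite{BB2023}. We also use a finite case of Rost's stopping theorem \cite{R1971}, Talagrand's inequality in the form of Klein and Rio \cite{KR2005}, and a standard localization device for empirical processes (see \cite{BBM2005}). That convexity can turn a first moment bound into exponential decay is known for log-concave measures from the work of E.~Milman \cite{M2009}, although his results are not used here.

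\section{Main results}

It is convenient to work with workloads throughout. Let
\[
\K=R^{-1}\R^n_+=\{y:\ y\ge Qy\}\subset\R^n_+,\qquad Y(Z)=R^{-1}W(RZ).
\]
Call $\Lambda$ {\em feasible} for $Z$ if it satisfies S1 and $Z+\Lambda$ takes values in $\K$. By Theorem~\ref{Th:KW}(i), $Y(Z)-Z$ is the smallest feasible function. For $s\le t$ and $y\in\R^n$ put
\[
\Phi^Z_{s,t}(y)=Y\big(y+Z(s+\cdot)-Z(s)\big)(t-s).
\]
By Theorem~\ref{Th:KW}(iv) these maps form a flow and $Y(Z)(t)=\Phi^Z_{s,t}(Y(Z)(s))$. We write $\iota$ for the function $\iota(t)=t$.

Let $X$ be an integrable L\'evy process with $X(0)=0$ and $b>0$, extended to negative times. Then $R^{-1}X=B-b\iota$, where $B$ is a centered L\'evy process. Let $\nu$ be the L\'evy measure of $B$. For a vector $u>0$, the stationary workload with spare capacity $u$ is the almost surely finite increasing limit (see \cite{KW1996})
\[
Y^*_u(t)=\lim_{s\to-\infty}\Phi^{B-u\iota}_{s,t}(0),
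\]
and we put $m(u)=EY_u^*(0)$. Write $Y^a=R^{-1}W(a+X)$, $Y^*=Y_b^*$, $W^a=RY^a$ and $W^*=RY^*$. The quantity that we estimate is
\[
\Delta^a=(Y^a-Y^0)+(Y^*-Y^0).
\]
By Theorem~\ref{Th:KW} both summands are nonincreasing and take values in $\K$. Since $0\le Rw\le w$ for $w\in\K$, the process $\Delta^a$ dominates each of $W^a-W^0$, $|W^a-W^*|$ and $|Y^a-Y^*|$.

Our principal result is the following.

\begin{Theorem}\label{Th:main}
There are absolute constants $C,c>0$ with the following property. Let $0<u\le b/6$, let $v\in\K$ have positive coordinates, and put $\|x\|=\max_j|x_j|/v_j$. Suppose that $T>0$ satisfies
\begin{equation}\label{eq:hyp}
m(u)\le v\le Tu,\qquad T\int_{\|x\|>1}e^{\|x\|}\,\nu(dx)\le\frac14 .
\end{equation}
If $a\ge0$ and $R^{-1}a\le t_0(b-5u)$, then
\[
E\Delta^a(t_0+t)\le Ce^{-ct/T}v,\qquad t\ge0 .
\]
\end{Theorem}

The second condition in (\ref{eq:hyp}) holds automatically if the jumps of $B$ are bounded by $v$. We prepare the proof with five lemmas. Unless stated otherwise, $C$ and $c$ denote absolute constants that may change from line to line.

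\begin{Lemma}\label{Le:convex}
Let $Z,Z'$ be c\`adl\`ag.
\begin{description}
\item{\rm(i)} $Y(Z+Z')\le Y(Z)+Y(Z')$, and $Y(\lambda Z)=\lambda Y(Z)$ for $\lambda\ge0$.
\item{\rm(ii)} If $Z'-Z$ is nonnegative and nondecreasing, then $Y(Z)\le Y(Z')$.
\item{\rm(iii)} If $w\in\K$, then $Y(w+Z)\le w+Y(Z)$. If also $w\le td$ for a vector $d\ge0$, then $Y(w+Z)(t)\le Y(Z+d\iota)(t)$.
\end{description}
\end{Lemma}

\proof Part (i) follows from minimality, because $\K$ is a convex cone. In (ii), $Z'-Z$ is feasible for $Z-Z'$, so $Y(Z-Z')=0$ and (i) applies. In (iii), $Y(w)=w$ gives the first claim. For the second we may take $t>0$. The function $\Lambda(s)=sd-\min(s/t,1)w$ is feasible for $w-d\iota$, since $w-sd+\Lambda(s)=(1-s/t)^+w$. So $Y(w-d\iota)(t)=0$, and (i) applies again. \qed

\begin{Lemma}\label{Le:linear}
Given $Z$, $s<t$ and $y\in\R^n$, there is a nonnegative matrix $M$, depending measurably on $(Z,y)$, such that
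\begin{description}
\item{\rm(i)} $\Phi^Z_{s,t}(y)-\Phi^Z_{s,t}(y')\le M(y-y')$ for all $y'\in\R^n$;
\item{\rm(ii)} $Mw\le w$ for all $w\in\K$;
\item{\rm(iii)} $Mw\le\Phi^{Z+d\iota}_{s,t}(y)-\Phi^Z_{s,t}(y)$ whenever $w\in\K$ and $w\le(t-s)d$.
\end{description}
\end{Lemma}

\proof By Lemma~\ref{Le:convex}, each coordinate of $\Phi=\Phi^Z_{s,t}$ is a convex nondecreasing function on $\R^n$. Take its subgradient of least norm at $y$ as the corresponding row of $M$. Then $M\ge0$ and (i) holds. In particular $Mw\le\Phi(y+w)-\Phi(y)$, and Lemma~\ref{Le:convex}(iii) gives the other two claims. \qed

Until the end of the proof of Theorem~\ref{Th:main}, fix $u,v,T$ as in its statement and write $\hat y_j=y_j/v_j$. Let $J_0,J_1,\ldots$ be the Markov chain on $\{1,\ldots,n\}$ with transition probabilities $\hat Q_{jk}=Q_{jk}v_k/v_j$. This matrix is substochastic since $v\in\K$, and the chain is killed with the remaining probability. As $\hat Q$ has spectral radius below one, the chain dies after finitely many steps. For $w\in\K$, the sequence $\hat w_{J_r}$, set to zero after death, is a nonnegative supermartingale.

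\begin{Lemma}\label{Le:stop}
Let $M\ge0$ satisfy $Mw\le w$ for all $w\in\K$. For each $i$ there is a randomized stopping rule under which $J$, started at $i$, is stopped alive at $j$ with probability $M_{ij}v_j/v_i$.
\end{Lemma}

\proof This is a case of \cite{R1971}; here is a direct argument. Let $\mu$ be the $i$th row of $M$ and $g=(e_i^\top-\mu)R^{-1}$. The columns of $R^{-1}$ lie in $\K$, so $g\ge0$. Also $g+\mu=e_i^\top+gQ$. At each visit to $j$, including a visit at time zero, stop with probability $\theta_j=\mu_j/(g_j+\mu_j)$, where $0/0=1$. The expected numbers of visits form the unique solution of $x_k=\delta_{ik}+\sum_jx_j(1-\theta_j)\hat Q_{jk}$. This solution is $x_j=(g_j+\mu_j)v_j/v_i$, so the probability of stopping at $j$ is $x_j\theta_j=\mu_jv_j/v_i$. \qed

By a {\em weight} we mean a deterministic left continuous step function $f:(0,\infty)\to\R_+^n$ with bounded support. Its {\em mass} at time $s$ is $f(s)\cdot v$.

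\begin{Lemma}\label{Le:rep}
For each $j$ and $t>0$ there is a countable family $\F_{j,t}$ of weights such that
\[
\hat Y_j(Z)(t)=\sup_{f\in\F_{j,t}}\int f\cdot dZ
\]
for all c\`adl\`ag $Z$ with $Z(0)=0$. Each $f\in\F_{j,t}$ vanishes after $t$, and on $(0,t]$ its mass is nondecreasing and at most $1$.
\end{Lemma}

\proof We may assume that $Z$ is constant after $t$. Let $Z^p$ be the right continuous step path obtained by sampling $Z$ at the multiples of $2^{-p}t$. Let $\Lambda^p$ and $\Lambda$ be the smallest feasible functions for $Z^p$ and $Z$. Sampling preserves feasibility, so at the dyadic multiples of $t$ the functions $\Lambda^p$ eventually increase to a limit $\Lambda^\infty\le\Lambda$. The right continuous version of $\Lambda^\infty$ is feasible for $Z$, and $\Lambda^\infty$ is constant from time $t$ on. Hence $\Lambda^\infty(t)=\Lambda(t)$, that is, $Y(Z^p)(t)\uparrow Y(Z)(t)$.

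By Lemma~\ref{Le:convex}(i), $\hat Y_j(Z^p)(t)$ is a finite sublinear function of the increments $\xi_1,\ldots,\xi_{2^p}$ of $Z^p$. It is therefore the supremum of countably many linear functions $\sum_rf_r\cdot\xi_r$ that it dominates. We test this domination, setting all unmentioned increments to zero. The choice $\xi_r=-e_k$ gives zero workload, so $f_r\ge0$. The choice $\xi_r=v$ gives workload $v$, so $f_r\cdot v\le1$. The choice $\xi_r=v$, $\xi_{r+1}=-v$ gives zero workload at $t$, so $f_r\cdot v\le f_{r+1}\cdot v$. Now take the union of these families over $p$. \qed

Write $B=B'+B''$, where $B''$ is the compensated sum of the jumps with $\|x\|>1$. The two parts are independent and centered. For $\beta\ge1$ put
\[
V_\beta=Y(B'-\beta u\iota).
\]
Lemma~\ref{Le:rep} and Jensen's inequality, applied conditionally on $B'$, give
\begin{equation}\label{eq:V1}
EV_1(t)\le EY(B-u\iota)(t)\le m(u)\le v .
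\end{equation}
The next lemma says that one more unit of spare capacity turns a bound on a median into an exponential tail.

\begin{Lemma}\label{Le:conc}
There are absolute constants $C_0,c_0>0$ as follows. Let $\F$ be a countable family of weights with mass at most $2$, and put
\[
S_\beta=\sup_{f\in\F}\Big(\int f\cdot dB'-\beta\int f\cdot u\,ds\Big)^+ .
\]
If $\beta\in\{1,2\}$, $x\ge1$ and $\Pr(S_\beta\le x)\ge1/2$, then $\Pr(S_{\beta+1}>3r)\le e^{-c_0r}$ for all $r\ge C_0x$.
\end{Lemma}

\proof We first bound $\rho_j^2=\Var B'_j(1)$. Let $t=v_j/u_j$, $\xi=B_j'(t)/v_j$ and $z=E\xi^2$. Since $V_1\ge(B'-u\iota)^+$, (\ref{eq:V1}) gives $E|\xi|=2E\xi^+\le4$. The jumps of $B_j'$ are bounded by $v_j$, so $E\xi^4\le3z^2+z$. By H\"older's inequality $z^3\le(E|\xi|)^2E\xi^4\le16(3z^2+z)$, whence $z\le49$. Thus $\rho_j^2\le49u_jv_j$. With the notation $[f]=\int f\cdot u\,ds$, every weight of mass at most $2$ satisfies
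\begin{equation}\label{eq:var}
\Var\int f\cdot dB'\le\int(f\cdot\rho)^2ds\le49\int(f\cdot v)(f\cdot u)\,ds\le98[f].
\end{equation}

By monotone convergence we may assume that $\F$ is finite and contains $0$. Let
\[
G=\max_{f\in\F}\ \min(1,r/[f])\int f\cdot dB' .
\]
Then $G\le S_\beta+\beta r$, and by (\ref{eq:var}) each variable in the maximum has variance at most $98r$.

Theorems 1.1(c) and 1.2(c) of \cite{KR2005} state the following. Let $G_0=\max_\phi\sum_k\phi_k(\xi_k)$, where the $\xi_k$ are independent, the variables $\phi_k(\xi_k)$ are centered and bounded by $1$, and each sum has variance at most $\sigma^2$. Then a deviation of $G_0$ from $EG_0$ by $z$ or more, in a given direction, has probability at most $\exp(-z^2/(2\sigma^2+4EG_0+3z))$.

Apply this to the increments of $B'$ over a fine partition on whose intervals all the weights are constant, after truncating coordinate $j$ at $\pm2v_j$ and recentering. The summands are then bounded by $8$. The truncation error tends to zero in $L^2$ with the mesh, because the bound on the jumps implies $E[B_j'(h)^2;|B'_j(h)|>2v_j]=o(h)$. In the limit we obtain
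\begin{equation}\label{eq:KR}
\Pr\big(\pm(G-EG)>z\big)\le\exp\Big(-\frac{z^2}{196r+32EG+24z}\Big),\qquad z>0.
\end{equation}

Since $\Pr(G\le x+\beta r)\ge1/2$, the lower tail gives $EG\le x+\beta r+C\sqrt r$ for $r\ge x$. Hence $EG\le(\beta+\frac12)r$ if $r\ge C_0x$ with $C_0$ large. The upper tail now gives $\Pr(G>(\beta+1)r)\le e^{-c_0r}$. Outside this event, $\int f\cdot dB'\le(\beta+1)\max(r,[f])$ for all $f\in\F$, and so $S_{\beta+1}\le(\beta+1)r\le3r$. \qed

\noindent{\bf Proof of Theorem~\ref{Th:main}:} Let $K$ be a large absolute constant, to be fixed in Steps 2 and 4. Put
\[
\ell=8KT,\qquad t_k=t_0+k\ell,\qquad H=Y(B-5u\iota),\qquad\Phi=\Phi^{B-b\iota},
\]
and let $y_k=\Phi_{t_0,t_k}(H(t_0))$ and $z_k=\Phi_{t_0,t_k}(0)$. We will show that, for every $t_0\ge0$,
\begin{equation}\label{eq:claim}
E(y_N-z_N)\le C2^{-N/2}v,\qquad N\ge0 .
\end{equation}
This suffices. Indeed, $Y^a(t_0)\le H(t_0)$ by Lemma~\ref{Le:convex}(iii), so $Y^a(t_N)-Y^0(t_N)\le y_N-z_N$. Also $Y^0(t_N)\le y_N$, and $z_N$ has the law of $Y^0(N\ell)$. Letting $t_0\to\infty$ in (\ref{eq:claim}) therefore gives $E(Y^*-Y^0)(N\ell)\le C2^{-N/2}v$. Both summands of $\Delta^a$ are nonincreasing, and the theorem follows. The case $N=0$ of (\ref{eq:claim}) is $EH(t_0)\le v$, so let $N\ge1$.

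\medskip\noindent{\em Step 1: a killed walk.}
Let $M_k$ be the matrix of Lemma~\ref{Le:linear} for $\Phi_{t_{k-1},t_k}$ at the point $y_{k-1}$. We have $y_{k-1}\le H(t_{k-1})$ and $8Kv\le\ell u\le\ell(b-5u)$. Parts (i) and (iii) of that lemma give
\begin{equation}\label{eq:M}
y_N-z_N\le M_N\cdots M_1H(t_0),\qquad M_kv\le\frac{H(t_k)}{8K}.
\end{equation}
Fix a station $i$ and start the chain $J$ at $i$, independently of $X$. Set $I_N=i$. For $k=N,\ldots,1$, let $J$ run on from $I_k$ according to the stopping rule that Lemma~\ref{Le:stop} attaches to $M_k$, and call $I_{k-1}$ the station where it stops. If the chain dies first, the procedure ends. The stopping times depend on $X$, but the trajectory of $J$ does not. Let $\A$ be the event that $I_0$ is defined. By (\ref{eq:M}) and the strong Markov property of $J$ given $X$,
\begin{equation}\label{eq:walk}
E(y_N-z_N)_i\le v_i\,E\big[\hat H_{I_0}(t_0);\A\big].
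\end{equation}
Call $k\in\{1,\ldots,N\}$ {\em light} if $I_k$ is defined and $\hat H_{I_k}(t_k)\le2K$. Given $X$ and $I_N,\ldots,I_k$, the next stage is survived with probability $(M_kv)_{I_k}/v_{I_k}$. By (\ref{eq:M}) this is at most $1/4$ when $k$ is light. Hence
\begin{equation}\label{eq:e1}
\Pr(\A\mbox{ occurs and at least $N/2$ indices are light})\le2^{-N}.
\end{equation}
It remains to show that the walk cannot keep finding heavily loaded stations.

\medskip\noindent{\em Step 2: the large jumps.}
Let $q(t)$ be the sum of $\|x\|$ over the jumps $x$ of $B''$ in $(0,t]$, and let
\[
U(t)=\sup_{0\le s\le t}\Big(q(t)-q(s)-\frac{t-s}{2T}\Big).
\]
By (\ref{eq:hyp}), $v(q-\iota/(2T))-(B''-u\iota)$ is nondecreasing. By minimality, $Y(v(q-\iota/(2T)))\le vU$. Lemma~\ref{Le:convex} therefore gives
\begin{equation}\label{eq:split}
H\le V_4+vU .
\end{equation}
Again by (\ref{eq:hyp}), $Ee^{q(t)-t/(2T)}\le e^{-t/(4T)}$. Time reversal and the maximal inequality give $\Pr(U(t)>x)\le e^{-x}$, so $\eta_k=e^{U(t_k)/2}$ has mean at most $2$. Splitting the supremum defining $U(t_{k+1})$ at $t_k$, we get
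\[
E[\eta_{k+1}\mid q(s),s\le t_k]\le e^{-K}\eta_k+2\le3\eta_k\exp\Big(-\frac K2 1_{\{U(t_k)>K\}}\Big).
\]
Iterating this inequality yields, for $K$ large,
\begin{equation}\label{eq:e2}
\Pr(U(t_k)>K\mbox{ for at least $N/4$ indices }k)\le2\cdot3^Ne^{-KN/8}\le2^{-N}.
\end{equation}

\medskip\noindent{\em Step 3: the trajectory is covered by a few small sets.}
Let $V^*\in\K$ have the stationary law for the input $B'-u\iota$ and be independent of $J$. It stochastically dominates every $V_1(t)$, and $EV^*\le v$ by (\ref{eq:V1}). Call a set $A$ of stations {\em small} if
\[
\Pr\Big(\max_{j\in A}\hat V_j^*>4\Big)\le\frac12 .
\]
Singletons are small, and so are subsets of small sets. Apply Lemma~\ref{Le:conc} with $\beta=1$ and $x=4$ to $\bigcup_{j\in A}\F_{j,t}$. This gives an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:small}
E\max_{j\in A}\hat V_{2,j}(t)^2\le C_1^2\qquad\mbox{for all small $A$ and all $t\ge0$.}
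\end{equation}
From any starting station, the maximal inequality for the supermartingale $\hat V^*_{J_r}$ gives
\[
\frac12\,\Pr(\mbox{the range of $J$ is not small})\le\Pr\Big(\max_r\hat V^*_{J_r}>4\Big)\le\frac14 .
\]
Cut the trajectory of $J$ into consecutive {\em pieces}, beginning a new piece at the first step whose inclusion would make the range of the current piece not small. Each piece has a small range and begins at a stopping time. So the number $\kappa$ of pieces satisfies
\begin{equation}\label{eq:e3}
\Pr(\kappa>k)\le2^{-k},\qquad k\ge0 .
\end{equation}

\medskip\noindent{\em Step 4: small sets are rarely loaded.}
We claim that, for $K$ large and any deterministic small sets $A_1,\ldots,A_N$, the set $\Gamma=\{1\le k\le N:\max_{j\in A_k}\hat V_{4,j}(t_k)>K\}$ satisfies
\begin{equation}\label{eq:e4}
\Pr(|\Gamma|\ge N/4)\le8^{-N}.
\end{equation}
Put $\F_k=\bigcup_{j\in A_k}\F_{j,t_k}$. Let $\F$ consist of the sums that have at most one term from each $\F_k$ and have mass at most $2$ at all times. For this family $S_2\le\sum_k\max_{j\in A_k}\hat V_{2,j}(t_k)$, so $ES_2\le C_1N$ by (\ref{eq:small}). Lemma~\ref{Le:conc} with $\beta=2$, $x=2C_1N$ and $r=KN/15$ gives $\Pr(S_3\ge KN/4)\le8^{-N}$ for $K$ large. It is thus enough to show that $S_3\ge K|\Gamma|$ on every sample path.

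For $k\in\Gamma$ choose $f_k\in\F_k$ with $\int f_k\cdot dB'-4[f_k]>K$. Go through $\Gamma$ in decreasing order. Keep $k$ if the sum of the weights already kept has mass at most $1$ at time $t_k$, and reject it otherwise. Let $f$ be the sum of all kept weights. The mass of each $f_k$ is nondecreasing on $(0,t_k]$, at most $1$, and zero afterwards. Hence the mass of $f$ never exceeds $2$, and $f\in\F$.

If $k$ was rejected, the same monotonicity shows that $f$ has mass greater than $1$ throughout $(t_k,t_{k+1}]$. As $u\ge v/T$, this interval contributes at least $\ell/T\ge K$ to $[f]$. Consequently
\[
S_3\ge\Big(\int f\cdot dB'-4[f]\Big)+[f]\ge K\,\#\{\mbox{kept}\}+K\,\#\{\mbox{rejected}\}=K|\Gamma| ,
\]
which proves (\ref{eq:e4}).

\medskip\noindent{\em Step 5: conclusion.}
Condition on a trajectory of $J$ with $\kappa\le N$; this does not change the law of $X$. On $\A$, the labels of the pieces in which $I_N,\ldots,I_1$ are read off form a nondecreasing sequence in $\{1,\ldots,N\}$. There are at most $4^N$ such sequences, and (\ref{eq:e4}) applies to each. Hence
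\[
\Pr\big(\A,\ \kappa\le N,\ \hat V_{4,I_k}(t_k)>K\mbox{ for at least $N/4$ indices }k\big)\le2^{-N}.
\]
By (\ref{eq:split}), on $\A$ every index that is not light has $U(t_k)>K$ or $\hat V_{4,I_k}(t_k)>K$. Combining the last display with (\ref{eq:e1}), (\ref{eq:e2}) and (\ref{eq:e3}), we find $\Pr(\A)\le4\cdot2^{-N}$. Finally $V_4\le V_2$, so summing (\ref{eq:small}) over the pieces gives
\[
E\max_r\hat H_{J_r}(t_0)^2\le2C_1^2E\kappa+2EU(t_0)^2\le4C_1^2+4 .
\]
The Cauchy--Schwarz inequality in (\ref{eq:walk}) now gives (\ref{eq:claim}). \qed

\begin{Remark}\label{Re:exist}
\rm The theorem applies to every stable L\'evy input with $Ee^{\epsilon\1\cdot|X(1)|}<\infty$ for some $\epsilon>0$. To see this, note that $W_j(X)$ is the one dimensional reflection of $X_j-(QL(X))_j$, and so is at most that of $X_j$. If $\theta>0$ is such that $\theta R^{-1}\1\le u$, then $Y(B-u\iota)\le R^{-1}W(RB-\theta\1\iota)$, and hence $m(u)$ is finite. Now (\ref{eq:hyp}) holds with $v=\lambda R^{-1}\1$ and $T=\max_jv_j/u_j$ once $\lambda$ is large. The condition on jumps exceeding $v$ involves all stations at once, so with unbounded jumps the admissible $v$ may grow with $n$.
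\end{Remark}

For Brownian input, scaling removes the auxiliary vectors and the estimate becomes two-sided. For $0<\epsilon<1$ let
\[
t_a(\epsilon)=\inf\{t\ge0:\ E|Y^a(t)-Y^*(t)|\le\epsilon m\}.
\]

\begin{Theorem}\label{Th:BM}
Let $X$ be a Brownian motion with $b>0$ and any covariance matrix $\Sigma\ne0$. Define $m$, $T_*$ and $\tau(a)$ by (\ref{eq:T}). With absolute constants $C,c$, for all $a\ge0$:
\begin{description}
\item{\rm(i)} $E\Delta^a(2\tau(a)+t)\le Ce^{-ct/T_*}m$ for $t\ge0$. In particular (\ref{eq:intro}) holds.
\item{\rm(ii)} $\tau(a)-2T_*\le t_a(\epsilon)\le2\tau(a)+CT_*\log(2/\epsilon)$.
\item{\rm(iii)} If $a=3EW^*(0)$, then $T_*\le t_a(1/2)\le CT_*$.
\end{description}
In the upper bounds, $2\tau(a)$ may be replaced by $\lambda\tau(a)$ for any $\lambda>1$, with constants that depend only on $\lambda$.
\end{Theorem}

\proof Brownian scaling gives $m(\theta b)=m/\theta$. For $0<\theta\le1/6$ apply Theorem~\ref{Th:main} with $u=\theta b$, $v=m/\theta+hR^{-1}\1$, $T=\max_jv_j/u_j$ and $t_0=\tau(a)/(1-5\theta)$. Let $h\downarrow0$, so that $T\to T_*/\theta^2$. The choice $\theta=1/10$ gives (i) and the upper bound in (ii), and small $\theta$ gives the last assertion.

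For the lower bound let $j$ attain the maximum defining $\tau(a)$. Since $L\ge0$, for $t<\tau(a)-2T_*$ we have
\[
EY_j^a(t)-EY_j^*(t)\ge(\tau(a)-t)b_j-m_j>m_j .
\]
Finally, (iii) is the case $\tau(a)=3T_*$ of (ii). \qed

The lower bound compares means only, so no other coupling can improve on it. To use the theorem one needs an estimate of $m$, and the following two are explicit in the data.

\begin{Proposition}\label{Pr:explicit}
Let $X$ be as in Theorem~\ref{Th:BM}.
\begin{description}
\item{\rm(i)} Put $\sigma_j=\Sigma_{jj}^{1/2}$ and $\alpha=\max_j(R^{-1}\sigma)_j/b_j$. Then $m\le\frac\alpha2R^{-1}\sigma$ and $T_*\le\alpha^2/2$.
\item{\rm(ii)} Let $P$ have zero diagonal, and let $D$ be a positive diagonal matrix such that $\Sigma_D=\frac12(RD+DR^\top)$ is positive definite. Put $m_i^D=\sum_j(R^{-1})_{ij}D_{jj}/(2b_j)$. If $\Sigma_D-\Sigma$ is positive semidefinite, then $m\le m^D$. If $\Sigma-\Sigma_D$ is positive semidefinite, then $m\ge m^D$.
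\end{description}
\end{Proposition}

\proof (i) By Lemma~\ref{Le:convex}(ii), $Y^0\le R^{-1}W(RB-\alpha^{-1}\sigma\iota)$. As in Remark~\ref{Re:exist}, the $j$th coordinate of this $W$ is dominated by a one dimensional reflected Brownian motion, whose mean is at most $\alpha\sigma_j/2$.

(ii) For covariance $\Sigma_D$, the coordinates of $W^*(0)$ are independent and exponential with means $D_{jj}/(2b_j)$; see \cite{HW1987}. By convexity and Jensen's inequality, adding an independent centered Brownian motion to the input cannot decrease $m$. \qed

The conditions of Blanchet and Chen \cite{BC2020} are that $P$ is substochastic and that, for some $\delta\in(0,1)$ not depending on $n$,
\begin{equation}\label{eq:BC}
Q^k\1\le\delta^{-1}(1-\delta)^k\1\ \ (k\ge0),\qquad b\ge\delta\1,\qquad\delta\1\le\sigma\le\delta^{-1}\1 .
\end{equation}

\begin{Corollary}\label{Cor:BC}
Under these conditions there are $C,c>0$, depending only on $\delta$, such that
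\[
\max_jE\Delta^a_j(t)\le Ce^{-ct}\ \mbox{ for }t\ge C\|a\|_\infty,\qquad t_{\rm rel}(a)\le C(\|a\|_\infty+\log2n).
\]
If also $b\le\delta^{-1}\1$ and $n\ge C$, then $t_{\rm rel}(0)\ge c\log n$.
\end{Corollary}

\proof We have $R^{-1}\1\le\delta^{-2}\1$. Thus $\tau(a)\le\delta^{-3}\|a\|_\infty$, and Proposition~\ref{Pr:explicit}(i) bounds $m$ and $T_*$ in terms of $\delta$. The upper bounds follow from Theorem~\ref{Th:BM}(i).

For the lower bound let $\rho_j^2=\Var B_j(1)$, so that $\rho\le R^{-1}\sigma\le\delta^{-3}\1$. Also $\sigma\le\rho+Q\rho$, and the columns of $Q$ sum to at most one, so $\1\cdot\rho\ge\delta n/2$. Hence $h_j=\rho_j^2/(2b_j)\ge c$ for at least $cn$ stations $j$. For such $j$, $Y_j^*(0)$ is at least $\sup_{s\ge0}(-B_j(-s)-b_js)$. This supremum is exponential with mean $h_j$ and independent of $L_j(X)(t)$, whose mean is at most $m_j+b_jt$. By Jensen's inequality,
\[
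E(Y_j^*-Y_j^0)(t)\ge E\big(Y_j^*(0)-L_j(X)(t)\big)^+\ge h_je^{-(m_j+b_jt)/h_j}\ge ce^{-Ct}.
\]
Each column of $R^{-1}$ sums to at most $\sum_k\min(1,n\delta^{-1}(1-\delta)^k)\le C\log2n$. Therefore $\1\cdot E(W^*-W^0)(t)\ge cne^{-Ct}/\log2n$, and the left side is a lower bound for the Wasserstein distance. \qed

\section{Extensions}

We now turn to total variation. Kella and Ramasubramanian point out that their results do not establish positive Harris recurrence of stable reflected L\'evy processes. Convergence in total variation does hold when the inputs are independent subordinators \cite{K1996}. In general both properties fail.

\begin{Example}
\rm Take $n=2$, $p_{11}=p_{22}=0$ and $p_{12}=p_{21}=1/2$. Let $R^{-1}X$ be compound Poisson, with jumps $(-2,1)$ and $(1,-2)$ occurring at rate one each. Then $b=\1$, and Theorem~\ref{Th:main} applies. A jump of the first kind sends the workload $(y_1,y_2)$ to
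\[
\big(\max\{y_1-2,(y_2+1)/2\},\ y_2+1\big),
\]
and the second kind acts symmetrically. So the states with rational coordinates form an absorbing set. So do the states whose two coordinates are of the form $r+r'\sqrt2$, with $r,r'$ rational and $r'>0$. These sets are disjoint and nonempty, so the process is not Harris recurrent. For $a=\sqrt2\,\1$ the laws of $W^0(t)$ and $W^a(t)$ are mutually singular at all times.
\end{Example}

With nondegenerate Brownian input, our bounds do carry over. Let $d_a(t)$ be the total variation distance between the laws of $W^a(t)$ and $W^*(t)$, and let $t_{\rm mix}(a)$ be the first time at which $d_a(t)\le1/4$.

\begin{Proposition}\label{Pr:TV}
Let $X$ be a Brownian motion with $b>0$ and $\Sigma$ positive definite. Put $\gamma_j=(R^\top\Sigma^{-1}R)_{jj}^{1/2}$. Then
\[
d_a(t+s)\le\frac{\gamma\cdot E\Delta^a(t)}{2\sqrt s},\qquad t\ge0,\ s>0.
\]
Consequently $t_{\rm mix}(a)\le2\tau(a)+CT_*\log(2+\gamma\cdot m/\sqrt{T_*})$, with $C$ absolute.
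\end{Proposition}

\proof We use the usual method of coupling by a change of drift. Let $y,y',w\in\K$ with $|y-y'|\le w$, and let $Z=B-b\iota$ and $Y=Y(y+Z)$. On $[0,s)$ solve
\[
Y'=Y\Big(y'+Z+\int_0^\cdot g(r)\,dr\Big),\qquad g(r)=\frac{Y(r)-Y'(r)}{s-r}.
\]
The reflection map is Lipschitz in the uniform norm, so there is a unique continuous adapted solution. If $L,L'$ are the two regulators, then $dg=(dL-dL')/(s-r)$.

We claim that $|g|\le w/s$. Let $\bar w=w/s+hR^{-1}\1$ with $h>0$, so that $|g(0)|<\bar w$. Suppose that $r$ is the first time at which $|g_j|=\bar w_j$ for some $j$, say $g_j(r)=\bar w_j$. Then $(Rg(r))_j\ge(R\bar w)_j>0$, and so $(RY(r))_j>0$. Thus $L_j$ is constant near $r$ and $g_j$ is nonincreasing there, contradicting the choice of $r$. The other sign is symmetric, and letting $h\downarrow0$ proves the claim.

It follows that $Y'(s)=Y(s)$. By Girsanov's theorem, the law of the input of $Y'$ on $[0,s]$ has relative entropy at most
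\[
\frac12E\int_0^sg^\top R^\top\Sigma^{-1}Rg\,dr\le\frac{(\gamma\cdot w)^2}{2s}
\]
with respect to that of $y'+Z$. By Pinsker's inequality, the laws at time $s$ of the original process started from $y$ and from $y'$ are within $\gamma\cdot w/(2\sqrt s)$ in total variation. Apply this conditionally at time $t$, with $y=Y^a(t)$, $y'=Y^*(t)$ and $w=\Delta^a(t)$. For the last assertion take $s=T_*$ and use Theorem~\ref{Th:BM}(i). \qed

For example, under the conditions of Corollary~\ref{Cor:BC} we get $t_{\rm mix}(a)=O(\|a\|_\infty+\log n)$ whenever the smallest eigenvalue of $\Sigma$ is at least a fixed negative power of $n$.

Our last topic is the {\em Atlas model}. It consists of $n+1$ independent standard Brownian particles on the line, except that the currently lowest one has drift $1$. Number the gaps from the top. They form a reflected Brownian motion (see \cite{PP2008,IPS2013}) with $p_{kl}=\frac12 1_{\{|k-l|=1\}}$, covariance $2R$ and drift $-e_n$. Here
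\[
(R^{-1})_{kl}=2\min(k,l)\Big(1-\frac{\max(k,l)}{n+1}\Big),\qquad b_k=\frac{2k}{n+1}.
\]
Proposition~\ref{Pr:explicit}(ii) with $D=2I$ gives $T_*\sim\frac12n^2\log n$, so Theorem~\ref{Th:BM} gives $t_{\rm rel}(0)=O(n^2\log^2n)$. Taking for $D$ a larger multiple of $I$, we get the same bound when the particles have arbitrary bounded rank-dependent variances, where the stationary law is not known. For the standard model one logarithm can be removed.

\begin{Theorem}\label{Th:Atlas}
For the Atlas model, with absolute constants $C,c$,
\[
\1\cdot E\Delta^a(2\tau(a)+t)\le Cn^4e^{-ct/n^2},\qquad a\ge0,\ t\ge0 .
\]
Hence $t_{\rm rel}(a)$ and $t_{\rm mix}(a)$ are at most $2\tau(a)+Cn^2\log2n$. For large $n$, both $t_{\rm rel}(0)$ and $t_{\rm mix}(0)$ are at least $\frac1{200}n^2\log n$.
\end{Theorem}

\proof We use the following facts from \cite{PP2008} and Section 2 of \cite{IPS2013}. For any spare capacity $d>0$, the gap process is reversible with respect to the product $\pi_d$ of exponential laws with means $1/d_k$. Its Dirichlet form is
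\[
\mathcal E(\phi)=\frac12\int\sum_{k=0}^n(\partial_{k+1}\phi-\partial_k\phi)^2d\pi_d,\qquad\partial_0=\partial_{n+1}=0,
\]
and $\Var_{\pi_d}\phi\le\sum_k4d_k^{-2}\int(\partial_k\phi)^2d\pi_d$. Suppose that $d\ge b/4$. Hardy's inequality $\sum_k(x_k/k)^2\le4\sum_k(x_k-x_{k-1})^2$, where $x_0=0$, then shows that the spectral gap is at least $c/n^2$.

Put $u_k=k^{3/4}/(2(n+1))$. By concavity $u\in\K$. Let $d'=b/2$ and $d''=d'-u\ge b/4$, and consider the stationary workloads $Y'=Y^*_{d'}\le Y''=Y^*_{d''}$. We have
\[
E(Y_k''-Y_k')=\sum_l(R^{-1})_{kl}\frac{u_l}{d_l'd_l''}\le Cn\sum_l\min(k,l)\,l^{-5/4}\le Cn^2u_k .
\]
At a fixed time, each of $Y_k'$ and $Y_k''$ is a sum of independent exponential variables with total variance at most $Cn^2k$. Its eighth central moment is therefore at most $C(n^2k)^4\le Ck^{-2}(n^2u_k)^8$. Summing over $k$,
\begin{equation}\label{eq:eight}
E\max_k\Big(\frac{Y'_k-EY_k'}{n^2u_k}\Big)^8\le C,
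\end{equation}
and likewise for $Y''$. So there are sets of states $F'$ and $F''$, each of probability at most $2^{-9}$ under the respective stationary law, such that $Y''(t)-Y'(t)\le C_2n^2u$ whenever $Y'(t)\notin F'$ and $Y''(t)\notin F''$. Here $C_2$ is absolute. Call such a time $t$ {\em good}.

Let $t_0=2\tau(a)$ and $t_i=t_0+i\ell$, where $\ell=C_3n^2$. Choose the absolute constant $C_3\ge2C_2$ so large that both transition operators over time $\ell$ have $L^2$ norm at most $2^{-9}$ on centered functions. After multiplication on both sides by the indicator of $F'$ or $F''$, respectively, they have norm at most $2^{-8}$. Thus $Y'$ lies in $F'$ at $r$ prescribed times among $t_1,\ldots,t_N$ with probability at most $2^{-8r}$. It does so at $N/4$ or more of these times with probability at most $2^N2^{-2N}$. The same holds for $Y''$. Hence the number $g$ of good times among $t_1,\ldots,t_N$ satisfies $E4^{-g}\le3\cdot2^{-N}$.

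Let $\Phi'=\Phi^{B-d'\iota}$, and let $M_i$ be the matrix of Lemma~\ref{Le:linear} for $\Phi'_{t_{i-1},t_i}$ at $Y'(t_{i-1})$. Then $M_iu\le u$ and $\ell M_iu\le Y''(t_i)-Y'(t_i)$. In particular $M_iu\le u/2$ if $t_i$ is good. With $y=Y'(t_0)$ it follows that
\[
\Phi'_{t_0,t_N}(y)-\Phi'_{t_0,t_N}(0)\le2^{-g}\max_k(y_k/u_k)\,u .
\]
As $Ey_k\le Cn^2$, (\ref{eq:eight}) shows that the maximum has $L^2$ norm at most $Cn^3$. Also $\1\cdot u\le n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:atlas}
\1\cdot E\big(\Phi'_{t_0,t_N}(y)-\Phi'_{t_0,t_N}(0)\big)\le Cn^42^{-N/2}.
\end{equation}

We now return to the flow $\Phi=\Phi^{B-b\iota}$. Theorem~\ref{Th:KW}(iii) says that, for any $x\ge0$,
\[
R^{-1}\big(W(x+X)-W(X)\big)=R^{-1}x-L\big(W(x+X)-x\big).
\]
Adding a nonnegative nondecreasing function to $X$ increases $W(x+X)$, and $L$ is order reversing by minimality. So the left side can only increase. The input for $\Phi'$ is $X+\frac12e_n\iota$, and therefore $\Phi(y)-\Phi(0)\le\Phi'(y)-\Phi'(0)$. By Lemma~\ref{Le:convex}, both $Y^a(t_0)$ and $Y^*(t_0)$ are at most $y$. Hence
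\[
\Delta^a(t_N)\le2\big(\Phi'_{t_0,t_N}(y)-\Phi'_{t_0,t_N}(0)\big).
\]
The upper bounds now follow from (\ref{eq:atlas}) and Proposition~\ref{Pr:TV}, in which $\gamma_j^2=1/2$.

For the lower bounds consider the total width $\1\cdot W$. In stationarity it has mean at least $\frac12n\log n$ and variance $O(n^2)$. By Theorem~\ref{Th:KW}(ii), $\1\cdot W^0(t)$ is at most the width of the system with zero drift. The latter is distributed as the range of $n+1$ independent centered normal variables of variance $t$. For $t\le\frac1{200}n^2\log n$ this range has mean at most $2\sqrt{2t\log(n+1)}\le(\frac15+o(1))n\log n$. It exceeds $\frac14n\log n$ with probability at most $2(n+1)n^{-200/128}$, which tends to zero. Uniformly over these times, the Wasserstein distance therefore tends to infinity and $d_0(t)$ tends to one. \qed

Theorem~\ref{Th:Atlas} also marks the limits of Theorem~\ref{Th:BM}. The time needed to forget a state of the size of the stationary mean is always of order $T_*$, but the exponential decay that follows can be faster than $e^{-t/T_*}$, here by a factor $\log n$ in the exponent. Nor have we identified leading constants. We close with a question in that direction: does every sequence of Brownian networks satisfying (\ref{eq:BC}), with bounded spare capacities and uniformly elliptic covariance, exhibit total variation cutoff when started empty?

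\end{document}
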